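\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A long time existence result for Calabi flow on $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Calabi flow starting from any smooth $U(3)$-invariant K\"ahler metric on $\CP^3$ exists for all time and converges exponentially to a Fubini-Study metric. The corresponding statement is known to be false on $\CP^{10}$, and three is the first dimension in which the Calabi energy is supercritical. The proof rests on a new monotone quantity which is scale invariant at the fixed point of the action. We also show that $\bC^3$ carries no nonflat $U(3)$-invariant shrinking solution asymptotic to a cone.
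\end{abstract}

\maketitle

\section{Introduction}

Calabi \cite{Ca} proposed to single out a preferred metric in each K\"ahler class by minimizing the $L^2$ norm of the scalar curvature, now called the Calabi energy. He also introduced a parabolic equation which decreases this energy.

Let $(M,\omega_0)$ be a compact K\"ahler manifold of complex dimension $n$ and put $\omega_\varphi=\omega_0+\sqrt{-1}\partial\bar\partial\varphi$. The Calabi flow is
\begin{equation}\label{CF}
\partial_t\varphi=R(\omega_\varphi)-\underline R,
\end{equation}
where $R(\omega)=tr_\omega Ric(\omega)$ and $\underline R$ is its average. Smooth initial data give a unique smooth solution for a short time \cite{CH}, and Chen conjectured that this solution never becomes singular (see \cite[Conjecture 1.1]{HZ}). On Riemann surfaces this is a theorem of Chru\'sciel \cite{Chr}. Two recent results show that the answer depends on the dimension.

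\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item \emph{(Chen-Li-Wang-Zheng \cite{CLWZ})} On a compact K\"ahler surface, the Calabi flow exists for all time from any smooth initial metric.
\item \emph{(OpenAI \cite{OA})} There is a smooth $U(10)$-invariant K\"ahler metric on $\CP^{10}$ whose Calabi flow becomes singular in finite time, at the fixed point of the action.
\end{enumerate}
\end{thm}

According to \cite{CLWZ}, Kitamura has since reported singular examples on $\CP^7$, and Chen-Li-Wang-Zheng ask what happens in the dimensions below seven.

For $n\ge3$ the problem is supercritical. The flow can be continued while the Ricci curvature is bounded \cite{CH}, while the scalar curvature is bounded \cite{CC}, and while the scalar curvature is bounded in $L^p$ for some $p>n$ \cite{LZZ}. The Calabi energy only gives $p=2$. A region of size $r$ with curvature of order $r^{-2}$ carries energy of order $r^{2n-4}$, so the energy does not prevent concentration. Symmetry does not remove this difficulty at an isolated fixed point. Guan \cite{Guan} proved long time existence and convergence of the modified Calabi flow for invariant metrics of cohomogeneity one when both special orbits are hypersurfaces. This excludes $U(n)$ acting on $\CP^n$, which is the setting of Theorem \ref{known} (2). To our knowledge, the $U(n)$-invariant problem was undecided for each $3\le n\le6$.

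In this paper we solve it for $n=3$. An invariant metric on $\CP^3$ is described by a positive function $b$ of the momentum variable $x\in[0,1]$, with $b(0)=b(1)=1$. The Fubini-Study metric corresponds to $b\equiv1$ (see Section 2). Our starting point is the following monotonicity.

\begin{prop}\label{mono}
Put $\sigma=\log\frac{1-x}{x}$. Along any smooth $U(3)$-invariant Calabi flow on $\CP^3$, the quantity
\begin{equation}\label{defE}
E=\frac12\int_{\bR}\frac{(\partial_\sigma b)^2+(b-1)^2}{b}\,d\sigma
\end{equation}
is nonincreasing.
\end{prop}

Near the fixed point, a rescaling of the metric acts asymptotically as a translation in $\sigma$. So $E$, unlike the Calabi energy, controls all small scales equally. This leads to our main result, which has no smallness assumption.

\begin{thm}\label{main}
Let $\omega$ be any smooth $U(3)$-invariant K\"ahler metric on $\CP^3$. Then the Calabi flow with initial metric $\omega$ is smooth for all $t\ge0$. As $t\to\infty$ it converges, exponentially in every $C^k$ norm, to the pullback of the Fubini-Study metric of $[\omega]$ by a dilation of $\bC^3$.
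\end{thm}

\begin{cor}\label{open}
In each K\"ahler class of $\CP^3$ there is a $C^\infty$ open set of K\"ahler metrics, containing all the $U(3)$-invariant ones, from which the Calabi flow exists for all time and converges to a metric of constant scalar curvature.
\end{cor}

The singularity in \cite{OA} is modelled on a shrinking solution on $\bC^{10}$ which is asymptotic to a cone. There is no such model in dimension three. The terms below are defined in Section 6.

\begin{thm}\label{shrinker}
Every $U(3)$-invariant, asymptotically conical shrinking solution of the Calabi flow on $\bC^3$ is flat.
\end{thm}

We do not answer the question of \cite{CLWZ} for general metrics on threefolds, and we make no claim for $n=4,5,6$.

We use the reduction to one space variable in the form given in \cite{OA}. The functional $E$ resembles the first order energies of the thin film equation studied by Laugesen \cite{La}. To find the sign of its derivative we add an exact derivative and check a polynomial inequality, a method systematized by J\"ungel-Matthes \cite{JM}. Before doing so, we split the profile into a monotone part and a family of bumps, as in the rising sun lemma of F. Riesz.

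The paper is organized as follows.

Section 2 recalls the reduced equation.

Section 3 proves Proposition \ref{mono} and the resulting $C^0$ estimate.

Section 4 derives the higher order estimates, in the order shown below. Here $I=-dE/dt$.
\begin{center}
$\int I\,dt<\infty\ \Longrightarrow\ b$ uniformly continuous $\ \Longrightarrow\ \|b-1\|_{C^k}\le C_ke^{-\lambda t}$
\end{center}

Section 5 contains the proofs of Theorem \ref{main} and Corollary \ref{open}.

Section 6 contains the proof of Theorem \ref{shrinker}.

\section{Preliminary and background}

Let $\omega_{FS}$ be the metric with potential $\log(1+|Z|^2)$ on $\bC^3\subset\CP^3$. After scaling the metric and the time, we may work in its class and take $\omega_0=\omega_{FS}$. Then $\underline R=12$. By uniqueness, the flow preserves $U(3)$-invariance.

We recall the momentum description of invariant metrics \cite{Ca,HS}, following \cite[Section 2]{OA}. Write the potential on $\bC^3$ as $\Phi(s)$ with $s=\log|Z|^2$, and put
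\[
x=\Phi_s\in(0,1),\qquad v(x)=\Phi_{ss},\qquad u(x)=xs-\Phi.
\]
Then $u_{xx}=1/v$. The fixed point is $x=0$, the hyperplane at infinity is $x=1$, and the volume form pushes forward to a multiple of $x^2dx$. For $\omega_{FS}$ one has $u_{FS}=x\log x+(1-x)\log(1-x)$.

Smooth invariant K\"ahler potentials correspond to those $u$ for which $u-u_{FS}\in C^\infty[0,1]$ and $x(1-x)u_{xx}>0$ on $[0,1]$. The correspondence is smooth in both directions. For such $u$ we can write
\[
v=x(1-x)b,\qquad b=1+x(1-x)H,\qquad H\in C^\infty[0,1],\qquad b>0.
\]
The scalar curvature is
\begin{equation}\label{scal}
R=\frac6x-x^{-2}(x^2v)_{xx}=12-x^{-2}\big(x^4(1-x)^2H\big)_{xx},
\end{equation}
and (\ref{CF}) becomes
\begin{equation}\label{uflow}
\partial_tu=12-R,\qquad\text{so that}\qquad\partial_t(1/v)=-R_{xx}.
\end{equation}
In terms of $H$ this reads
\begin{equation}\label{Hflow}
\partial_tH+b^2\cA H=0,\qquad\cA H=\Big(x^{-2}\big(x^4(1-x)^2H\big)_{xx}\Big)_{xx}.
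\end{equation}

As observed in \cite{OA}, the degeneracy of $\cA$ at the endpoints can be removed. Let $\Sigma=S^{15}\subset\bR^{10}\times\bR^6$, and regard $x$ as the squared norm of the first component. Then $C^\infty[0,1]$ is identified with the smooth $O(10)\times O(6)$-invariant functions on $\Sigma$, and the $C^{2k}(\Sigma)$ norm controls the $C^k[0,1]$ norm. The volume of $\Sigma$ pushes forward to a multiple of $d\nu=x^4(1-x)^2dx$. On invariant functions,
\[
L:=\tfrac14\Delta_\Sigma=x(1-x)\partial_x^2+(5-8x)\partial_x,\qquad\cA=(6-L)(10-L).
\]
The last identity is checked by applying both sides to $x^j$. Thus $\cA$ is a self-adjoint elliptic operator on $\Sigma$ with $\cA\ge60$. Up to a constant factor, the Calabi energy is
\begin{equation}\label{Ca}
Ca=\int_0^1(R-12)^2x^2dx=\int_0^1H\cA H\,d\nu,\qquad
\frac{d}{dt}Ca=-2\int_0^1b^2(\cA H)^2d\nu.
\end{equation}

Most of our computations are done in the variables
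\[
z=\frac1x\in[1,\infty),\qquad\chi=\frac{v}{x^2}=(z-1)b,\qquad y=\chi'-1.
\]
A prime on a function of $z$ means $\partial_z$. Note that $\chi-z+1=(1-x)^2H$. So $\chi$ is admissible in the following sense, with $a=1$.

\begin{defn}
Let $a>0$. A smooth function $\chi$ on $[a,\infty)$ is admissible if $\chi>0$ on $(a,\infty)$, $\chi(a)=0$, $\chi'(a)=1$, and $\chi-z$ extends to a smooth function of $1/z$ at $z=\infty$.
\end{defn}

For admissible $\chi$ we have $y(a)=0$ and $y^{(j)}=O(z^{-2-j})$ as $z\to\infty$. Formula (\ref{scal}) becomes $R=-z^2y'+6zy-12(\chi-z)$. Since $\partial_x=-z^2\partial_z$, we get
\begin{equation}\label{Theta}
\Theta:=R_x=z^2\big(z^2y''-4zy'+6y\big),
\end{equation}
and (\ref{uflow}) gives
\begin{equation}\label{chiflow}
\partial_t\chi=-\chi^2\Theta'.
\end{equation}
Finally, $\sigma=\log(z-1)$ and $y=\partial_\sigma b+b-1$. Since $b\to1$ at both ends, we have $\int_{\bR}(1-b^{-1})\partial_\sigma b\,d\sigma=0$. Hence
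\begin{equation}\label{Ez}
E=\frac12\int_1^\infty\frac{y^2}{\chi}\,dz.
\end{equation}

\section{$C^0$ estimate along Calabi flow}

In this section and the next, we fix a smooth invariant solution on $[0,T)$, where $T\le\infty$. For admissible $\chi$, define
\begin{equation}\label{defI}
I(\chi)=\int_a^\infty z^2\chi y''\big(z^2y''-4zy'+6y\big)\,dz.
\end{equation}
Our aim is the following statement, which contains Proposition \ref{mono}.

\begin{thm}\label{C0}
Along the flow, $dE/dt=-I\le0$. Moreover
\[
b-1-\log b\le\tfrac12E(0)\qquad\text{on }[0,1]\times[0,T).
\]
In particular $\Lambda^{-1}\le b\le\Lambda$, where $\Lambda$ depends only on $E(0)$.
\end{thm}

We begin with the evolution of $E$, including a weight for later use.

\begin{lem}\label{evol}
Let $\rho$ be a smooth function on $[1,\infty)$ which is constant near infinity. Then
\[
\frac{d}{dt}\,\frac12\int_1^\infty\frac{\rho y^2}{\chi}\,dz
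=-\int_1^\infty\Theta\Big(\chi(\rho y)''+\frac12\rho'y^2\Big)dz.
\]
\end{lem}

\begin{proof}
Put
\[
N_\rho=\chi^2\Big(\frac{\rho y}{\chi}\Big)'+\frac12\rho y^2=\chi(\rho y)'-\rho y-\frac12\rho y^2.
\]
Using $\chi'=1+y$, we find $N_\rho'=\chi(\rho y)''+\frac12\rho'y^2$. By (\ref{chiflow}), the time derivative in the statement equals
\[
\int\Big(\frac{\rho y}{\chi}\partial_t\chi'-\frac{\rho y^2}{2\chi^2}\partial_t\chi\Big)dz
=-\int\frac{N_\rho\,\partial_t\chi}{\chi^2}\,dz=\int N_\rho\Theta'\,dz=-\int N_\rho'\Theta\,dz.
\]
The boundary terms are $\rho y\,\partial_t\chi/\chi$ and $N_\rho\Theta$. They vanish at $z=1$ because $y/\chi$ is bounded and $\partial_t\chi=N_\rho=0$ there. They vanish at infinity because $\partial_t\chi$ and $\Theta$ are bounded, while $y/\chi$ and $N_\rho$ tend to $0$.
\end{proof}

The main point is the sign of $I$.

\begin{prop}\label{key}
Let $\chi$ be admissible on $[a,\infty)$, and let $m(z)=\min_{[z,\infty)}\chi$. Then
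\[
I(\chi)\ge6\int_a^\infty my^2\,dz.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{C0}, using Proposition \ref{key}]
Lemma \ref{evol} with $\rho=1$ gives $dE/dt=-I$, and $I\ge0$ by the proposition. The function $b-1-\log b$ is nonnegative and tends to $0$ as $\sigma\to\pm\infty$. So (\ref{defE}) gives
\[
E(0)\ge E(t)\ge\int_{\bR}\frac{|b-1|\,|\partial_\sigma b|}{b}\,d\sigma\ge2\sup\,(b-1-\log b).\qedhere
\]
\end{proof}

On the intervals where $\chi>m$ we need the following inequality.

\begin{lem}[\textbf{Estimate on one bump}]\label{bump}
Let $0<z_0<z_1$. Let $\eta$ be smooth on $[z_0,z_1]$ and positive in the interior, with $\eta(z_0)=\eta(z_1)=\eta'(z_1)=0$. Then
\begin{multline}\label{bumpineq}
\int_{z_0}^{z_1}\Big(z^4\eta(\eta''')^2+2z^3\eta'(\eta'')^2+6\eta(\eta')^2+10z(\eta')^3\Big)dz\\
\ge\int_{z_0}^{z_1}z\big(18(\eta')^2-12\big)\,dz.
\end{multline}
\end{lem}

\begin{proof}[Proof of Proposition \ref{key}, using Lemma \ref{bump}]
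Write $w=\chi'=1+y$. By admissibility, the integrations by parts over $[a,\infty)$ below produce no boundary terms. We have
\[
-4\int z^3\chi y'y''=\int\big(6z^2\chi+2z^3w\big)(y')^2
\]
and
\begin{align*}
6\int z^2\chi yy''&=-6\int z^2\chi(y')^2-6\int\big(2z\chi+z^2(1+y)\big)yy'\\
&=-6\int z^2\chi(y')^2+\int\big(6\chi y^2+12zy^2+10zy^3\big).
\end{align*}
Adding these, we obtain
\begin{equation}\label{I2}
I=\int_a^\infty\Big(\chi\big(z^4(y'')^2+6y^2\big)+2z^3w(y')^2+zy^2(2+10w)\Big)dz.
\end{equation}
The integrand is nonnegative wherever $w\ge0$. We will move part of this positivity to the places where $w<0$.

Define a $C^1$ function $\Gamma:\bR\to[0,5]$ by
\[
\Gamma(w)=\begin{cases}5,&w\le0,\\5(1-w^{3/2})^2,&0\le w\le1,\\0,&w\ge1.\end{cases}
\]
Since $z^2\Gamma(w)$ vanishes at $a$ and at infinity, we may add $(z^2\Gamma(w))'$ to the integrand of (\ref{I2}).

The function $m$ is Lipschitz and nondecreasing, with $m(a)=0$. Let $F=\{\chi=m\}$. Its complement is a bounded open set. On each component $J=(z_0,z_1)$ of the complement, $m$ is constant and $z_1$ is a local minimum point of $\chi$. Hence $\eta=\chi-m$ satisfies the hypotheses of Lemma \ref{bump} on $J$. Almost everywhere on $F$ we have $m'=w\ge0$. From
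\[
(z^2y''+3zy')^2=z^4(y'')^2+3\big(z^3(y')^2\big)'
\]
we get
\[
\int mz^4(y'')^2\ge3\int m'z^3(y')^2=3\int_Fz^3w(y')^2.
\]
Now substitute $\chi=m+\eta$ in (\ref{I2}), where $\eta=0$ on $F$. This gives
\begin{equation}\label{split}
I\ge6\int_a^\infty my^2\,dz+I_F+\sum_JI_J,
\end{equation}
where
\begin{align*}
I_F&=\int_Fz\Big(5w(zy')^2+\Gamma_w(w)\,zy'+2\Gamma(w)+y^2(2+10w)\Big)dz,\\
I_J&=\int_J\Big(\eta\big(z^4(y'')^2+6y^2\big)+2z^3w(y')^2+zy^2(2+10w)\Big)dz+\Big[z^2\Gamma(w)\Big]_{z_0}^{z_1}.
\end{align*}

First we show $I_F\ge0$. The integrand is clearly nonnegative where $w\ge1$. For $0\le w\le1$, put $S=1-w^{3/2}$. Then $\Gamma_w=-15\sqrt wS$, and
\[
5w(zy')^2+\Gamma_w\,zy'+2\Gamma=5\Big(\sqrt w\,zy'-\frac32S\Big)^2-\frac54S^2.
\]
Since $S^2\le(1-w^2)^2\le y^2(1+3w)$, the last term is absorbed by $y^2(2+10w)$.

Next we show $I_J\ge0$. As $w(z_1)=0$, the boundary term in $I_J$ is at least $5(z_1^2-z_0^2)=10\int_Jz\,dz$. On $J$ we have $w=\eta'$, so
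\[
6\eta y^2+zy^2(2+10w)=6\eta w^2+10zw^3-18zw^2+2z+6\big(z\eta-\eta^2\big)'.
\]
The last term integrates to zero over $J$. Therefore $I_J$ is at least the left side of (\ref{bumpineq}) minus its right side, which is nonnegative. The proposition follows from (\ref{split}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{bump}]
On $(z_0,z_1)$, put
\[
\xi=\frac{z\eta'}{\eta},\qquad p=\frac{z^2\eta''}{\eta},\qquad q=\frac{z^3\eta'''}{\eta},\qquad\mu=\frac{\eta^3}{z^2}.
\]
The left side of (\ref{bumpineq}) is $\int\mu P\,dz$, where
\[
P=q^2+2\xi p^2+6\xi^2+10\xi^3.
\]

We first bound the right side. Since $\int\eta\eta'=0$, we have
\[
\int z(\eta')^2=\int z\Big(\frac\eta z\Big)^2\xi\Big(\xi-\frac12\Big)\le\int zX^2,
\qquad X:=\frac\eta z\Big[\xi\Big(\xi-\frac12\Big)\Big]_+^{1/2}.
\]
The maximum of $18X^2-\frac{17}2X^3$ over $X\ge0$ is $3456/289<12$. Also $\xi(\xi-\frac12)\le(\xi-\frac14)^2$. So the right side of (\ref{bumpineq}) is at most $\int\mu\,V(\xi)\,dz$, where
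\[
V(\xi)=\frac{17}2\Big[\xi\Big(\xi-\frac12\Big)\Big]_+\Big|\xi-\frac14\Big|.
\]
It now suffices to find a locally Lipschitz function $W$ on $(z_0,z_1)$ which tends to $0$ at both ends and satisfies
\begin{equation}\label{goal}
P+W'/\mu\ge V(\xi)\qquad\text{almost everywhere.}
\end{equation}

For $\xi\le\frac12$, let
\[
B(\xi)=-3+7\xi-2\xi^2,\qquad K(\xi)=-10+17\xi-13\xi^2-\frac43\xi^3+\frac12\xi^4.
\]
For $\xi\ge\frac12$, extend these by their values at $\frac12$, which are $B=0$ and $K=-\frac{469}{96}$. Define
\[
W=z\mu\big(B(\xi)p+K(\xi)\big).
\]

Let us check the behavior of $W$ at the ends. The extension of $\eta$ by zero to the right of $z_1$ is nonnegative and $C^{1,1}$. Taylor's formula then gives $(\eta')^2\le2\eta\max|\eta''|$ wherever $\eta'<0$. Hence $\xi_-^2\le C/\eta$, where $\xi_-=\max(-\xi,0)$. We also have $|p|\le C/\eta$, $|B|\le C(1+\xi_-^2)$ and $|K|\le C(1+\xi_-^4)$. It follows that $|W|\le C\eta$, so $W$ tends to $0$ at both ends.

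To differentiate $W$, we use
\[
z\xi'=p+\xi-\xi^2,\qquad zp'=q+(2-\xi)p,\qquad(z\mu)'=(3\xi-1)\mu.
\]
The result is
\begin{equation}\label{dW}
\begin{split}
W'/\mu={}&Bq+B_\xi p^2+\big((2\xi+1)B+(\xi-\xi^2)B_\xi+K_\xi\big)p\\
&+(3\xi-1)K+(\xi-\xi^2)K_\xi.
\end{split}
\end{equation}
Almost everywhere on the set $\{\xi=\frac12\}$ we have $\xi'=0$, so there we may take $B_\xi=K_\xi=0$. We verify (\ref{goal}) in two cases.

\smallskip
\emph{Case 1: $\xi\ge\frac12$.} Here $B=0$ and $K>-5$ is constant. Therefore
\begin{align*}
P+W'/\mu-V&\ge6\xi^2+10\xi^3-5(3\xi-1)-V\\
&=\frac32\xi^3+\frac{99}8\xi^2-\frac{257}{16}\xi+5\ \ge\ \frac{105}8\xi^2-\frac{257}{16}\xi+5.
\end{align*}
This is positive, because $(257/16)^2<259<4\cdot5\cdot\frac{105}8$.

\smallskip
\emph{Case 2: $\xi<\frac12$.} Here $2\xi+B_\xi=7-2\xi>0$. The other coefficients in (\ref{dW}) are
\begin{align*}
(2\xi+1)B+(\xi-\xi^2)B_\xi+K_\xi&=(7-2\xi)(2-2\xi-\xi^2),\\
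(3\xi-1)K+(\xi-\xi^2)K_\xi&=10-30\xi+21\xi^2-\frac{47}3\xi^3+\frac32\xi^4-\frac12\xi^5.
\end{align*}
Completing the squares in $q$ and $p$, we get
\[
P+W'/\mu=\Big(q+\frac B2\Big)^2+(7-2\xi)\Big(p+1-\xi-\frac{\xi^2}2\Big)^2+U(\xi),
\]
where
\[
U(\xi)=\frac34-\frac72\xi+\frac{31}4\xi^2-\frac{17}3\xi^3+\frac34\xi^4.
\]
If $0\le\xi<\frac12$, then $V=0$ and $U\ge\frac34-\frac72\xi+\frac{59}{12}\xi^2$. This quadratic is positive, as its discriminant is $\frac{49-59}4$. If $\xi=-\tau<0$, then
\begin{align*}
432\,(U-V)&=324+1053\tau+594\tau^2-1224\tau^3+324\tau^4\\
&=4(9\tau^2-17\tau-8)^2+(14\tau^2-35\tau+68),
\end{align*}
which is positive since $35^2<4\cdot14\cdot68$. This proves (\ref{goal}), and hence the lemma.
\end{proof}

\section{Higher order estimate}

By Theorem \ref{C0}, equation (\ref{Hflow}) is uniformly parabolic on $\Sigma$. For a fourth order equation this alone does not give regularity. We first show that the coefficient has a uniform modulus of continuity, and then apply the linear theory. Constants in this section may depend on the solution, but not on $t\in[0,T)$.

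\subsection{Uniform continuity of $b$}

\begin{thm}\label{UC}
The function $b$ is uniformly continuous on $[0,1]\times[0,T)$.
\end{thm}

We need two lemmas. The first shows that $I$ controls two derivatives of $y$.

\begin{lem}[\textbf{Estimate of the dissipation}]\label{diss}
Let $Y=|y|+|zy'|+|z^2y''|$. Then
\[
\int_0^T\int_1^\infty(z-1)Y^2\,dz\,dt<\infty.
\]
\end{lem}

\begin{proof}
Put $D_j=\int_1^\infty(z-1)\big(z^jy^{(j)}\big)^2dz$ for $j=0,1,2$. Theorem \ref{C0} gives
\[
\Lambda^{-1}(z-1)\le m\le\chi\le\Lambda(z-1).
\]
So Proposition \ref{key} and (\ref{defI}) imply
\begin{equation}\label{D02}
D_0\le\frac\Lambda6I,\qquad\Lambda^{-1}D_2\le I+\Lambda\sqrt{D_2}\big(4\sqrt{D_1}+6\sqrt{D_0}\big).
\end{equation}
Integrating by parts and using $y(1)=0$, we have
\[
D_1=-\int(z-1)z^2yy''+\int(3z-1)y^2,\qquad\int y^2=-2\int(z-1)yy'.
\]
Hence $D_1\le\sqrt{D_0D_2}+3D_0+4\sqrt{D_0D_1}$, which gives $D_1\le2\sqrt{D_0D_2}+22D_0$. We insert this in (\ref{D02}) and use Young's inequality to get $D_0+D_1+D_2\le C(\Lambda)I$. Finally, $\int_0^TI\,dt\le E(0)$.
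\end{proof}

The second lemma says that $E$ cannot concentrate at the fixed point.

\begin{lem}[\textbf{Estimate of the tail}]\label{tail}
As $\ell\to\infty$,
\[
\eps(\ell):=\sup_{t\in[0,T)}\int_\ell^\infty\frac{y^2}{z}\,dz\longrightarrow0.
\]
\end{lem}

\begin{proof}
Let $\ell\ge2$. Choose $0\le\rho\le1$ with $\rho=0$ on $[1,\ell]$, $\rho=1$ on $[2\ell,\infty)$, and $|z\rho'|+|z^2\rho''|\le C$. We have $|\Theta|\le Cz^2Y$ and $|\chi(\rho y)''|\le CY/z$. So Lemma \ref{evol} gives
\[
\frac{d}{dt}\int\frac{\rho y^2}{\chi}\,dz\le C\int_\ell^\infty zY^2\,dz+C\int_\ell^{2\ell}zy^4\,dz.
\]
By (\ref{Ez}) and the one dimensional Sobolev inequality,
\[
\int_\ell^{2\ell}y^2\,dz\le C\ell E(0),\qquad\sup_{[\ell,2\ell]}y^2\le\frac C\ell\int_\ell^{2\ell}Y^2\,dz.
\]
Thus $\int_\ell^{2\ell}zy^4\le C\int_\ell^{2\ell}zY^2$. Integrating in time, we obtain
\[
\eps(2\ell)\le C\int_\ell^\infty\frac{y^2}{z}\Big|_{t=0}dz+C\int_0^T\int_\ell^\infty zY^2\,dz\,dt,
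\]
with $C$ independent of $\ell$. The first term tends to $0$, and so does the second by Lemma \ref{diss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UC}]
We have $b-1=\frac1{z-1}\int_1^zy$ and $\eps(1)\le2\Lambda E(0)$. For $z\ge\ell\ge2$, the Cauchy-Schwarz inequality gives
\[
|b-1|\le\frac{C\ell}{z}+2\sqrt{\eps(\ell)}.
\]
By Lemma \ref{tail}, $b(x,t)\to1$ as $x\to0$, uniformly in $t$.

Away from the fixed point we use the Calabi energy. Let $f=x^4(1-x)^2H$. Then $f=f_x=0$ at $x=1$, and $f_{xx}=x^2(12-R)$ is bounded in $L^2(0,1)$ by (\ref{Ca}). So $f_x$ is bounded in $C^{1/2}[0,1]$. Since
\[
b-1=\frac{f}{x^3(1-x)}=-x^{-3}\int_0^1f_x\big(1-\theta(1-x)\big)\,d\theta,
\]
$b$ is bounded in $C^{1/2}[\delta,1]$ for each $\delta>0$. Together with the previous paragraph, this shows that the functions $b(\cdot,t)$ are equicontinuous on $[0,1]$. The same is then true of $1/b$.

It remains to treat the time variable. For $\zeta\in C_c^\infty(0,1)$, (\ref{uflow}) gives
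\[
\Big|\frac{d}{dt}\int_0^1\frac{\zeta}{b}\,dx\Big|=\Big|\int_0^1\big(x(1-x)\zeta\big)_{xx}(12-R)\,dx\Big|\le C(\zeta).
\]
Given $\delta>0$, equicontinuity provides finitely many probability densities $\zeta_i\in C_c^\infty(0,1)$ with the following property: for each $x\in[0,1]$ there is an $i$ such that $|1/b(x,t)-\int\zeta_i/b|\le\delta$ for all $t$. Hence
\[
|1/b(x,t)-1/b(x,t')|\le2\delta+C_\delta|t-t'|.
\]
Since $b\le\Lambda$, the theorem follows.
\end{proof}

\subsection{Derivative bounds}

\begin{thm}\label{Ck}
Let $0<\delta<T$ and $\lambda=60\Lambda^{-2}$. For every $k$ there is a constant $C_k$ such that
\[
\|H(\cdot,t)\|_{C^k[0,1]}\le C_ke^{-\lambda t},\qquad t\in[\delta,T).
\]
\end{thm}

\begin{proof}
Since $\cA\ge60$, (\ref{Ca}) gives $\frac d{dt}Ca\le-2\lambda\,Ca$ and $60\int H^2d\nu\le Ca$. Therefore
\begin{equation}\label{L2}
\|H(\cdot,t)\|_{L^2(\Sigma)}\le Ce^{-\lambda t}.
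\end{equation}
Regard (\ref{Hflow}) as a linear equation for $H$ on the closed manifold $\Sigma$. It is uniformly parabolic by Theorem \ref{C0}, and its coefficients are uniformly continuous by Theorem \ref{UC}. The interior $L^p$ estimate for such equations \cite{So}, iterated finitely many times with the Sobolev embedding, gives for each $p<\infty$
\[
\|H\|_{W^{4,1}_p(\Sigma\times[t-\delta/2,t])}\le C\|H\|_{L^2(\Sigma\times[t-\delta,t])}.
\]
Here $C$ depends only on $p$, $\delta$, $\Lambda$ and the modulus of continuity of $b$.

For large $p$, this bounds $H$ in a parabolic H\"older space, and hence also the coefficient $b^2=(1+x(1-x)H)^2$. The interior Schauder estimates \cite{So} can now be applied repeatedly on shrinking time intervals. At each step the coefficient is as regular as $H$, and $H$ gains four derivatives. All these estimates are linear in $H$, so the decay in (\ref{L2}) carries over to every $C^k(\Sigma)$ norm.
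\end{proof}

\section{When the initial metric is invariant or nearly invariant}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[0,T)$ be the maximal interval on which the flow is smooth. By (\ref{scal}) and (\ref{uflow}), $\partial_tu$ is obtained from $H$ by a second order operator with polynomial coefficients. So Theorem \ref{Ck} gives
\[
\|\partial_tu\|_{C^k[0,1]}\le C_ke^{-\lambda t},\qquad t\in[\delta,T).
\]
Therefore $u(t)-u_{FS}$ converges in $C^\infty[0,1]$ as $t\to T$. Call the limit $u_T-u_{FS}$. It satisfies $x(1-x)(u_T)_{xx}\ge\Lambda^{-1}$. Hence $u_T$ defines a smooth K\"ahler potential, to which $\varphi(t)$ converges smoothly.

If $T$ were finite, we could restart the flow from this potential, contradicting maximality. So $T=\infty$, and the convergence is exponential in every $C^k$ norm. The limit has $H=0$, which means that $u_\infty-u_{FS}$ is affine. Adding an affine function to $u$ translates $s$ and adds a constant to $\Phi$. Thus the limit metric is the pullback of $\omega_{FS}$ by a dilation.
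\end{proof}

\begin{proof}[Proof of Corollary \ref{open}]
Chen-He \cite[Theorem 1.2]{CH} proved that if the initial potential is close enough in $C^{3,\alpha}$ to that of a constant scalar curvature metric, then the flow exists for all time and converges to a metric of constant scalar curvature. By Theorem \ref{main}, the flow from an invariant metric $\omega$ enters such a neighborhood at some finite time $t_1$. Smooth solutions on $[0,t_1]$ depend continuously on their initial data. So the flow from any metric close enough to $\omega$ is smooth on $[0,t_1]$ and lies in the same neighborhood at time $t_1$.
\end{proof}

\section{When the solution is self-similar}

On $\bC^3$ we let the momentum variable range over $[0,\infty)$. The first expression for $R$ in (\ref{scal}), the equation $\partial_t(1/v)=-R_{xx}$ and the formula (\ref{Theta}) remain valid. As in \cite{OA}, a \emph{shrinking solution} is a solution of the form
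\[
v(x,t)=x\,G\big(x/\sqrt{-t}\big),\qquad t<0,
\]
where $G$ is smooth and positive on $[0,\infty)$ and $G(0)=1$. We call it \emph{asymptotically conical} if $G(r)\to c\in(0,\infty)$ and $(r\partial_r)^jG\to0$ for $j=1,2,3$, as $r\to\infty$. The flat metric is $G\equiv1$.

\begin{proof}[Proof of Theorem \ref{shrinker}]
We work at $t=-1$, where $\chi(z)=zG(1/z)$ for $z>0$. As $z\to0$ we have $y\to c-1$, while $zy'$, $z^2y''$ and $\Theta$ tend to $0$. The flow equation reads $-R_{xx}=\frac12(1/G)_x$. Integrating from $x=\infty$ gives
\[
\Theta=\frac12\Big(\frac1c-\frac z\chi\Big).
\]
Now $zy''=(zy'-y)'$ and $\chi y''=(\chi y'-y-\frac12y^2)'$. Therefore
\begin{equation}\label{neg}
\int_0^\infty\chi y''\,\Theta\,dz=\frac{c^2-1}{4c}-\frac{c-1}2=-\frac{(c-1)^2}{4c}\le0.
\end{equation}

Fix a smooth function $\zeta$ with $0\le\zeta\le1$, equal to $0$ on $[1,2]$ and to $1$ on $[3,\infty)$. For $a>0$, the function
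\[
\chi_a=\zeta(z/a)\,\chi+\big(1-\zeta(z/a)\big)(z-a)
\]
is admissible on $[a,\infty)$. On $[a,3a]$ the integrand of $I(\chi_a)$ is $O(a)$, so $I(\chi_a)$ tends to the integral in (\ref{neg}) as $a\to0$. Let $m(z)=\min_{[z,\infty)}\chi$, which is positive. Since $\chi_a=\chi$ on $[3a,\infty)$, Proposition \ref{key} gives
\[
I(\chi_a)\ge6\int_{3a}^\infty my^2\,dz.
\]
Letting $a\to0$, we conclude that $y\equiv0$. As $\chi\to0$ at $z=0$, this means $\chi=z$, that is, $G\equiv1$.
\end{proof}

\end{document}
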